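# A short termination proof for epsilon substitution in ID₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a deterministic, ordinal-free $H$-process for $ID_1$ terminates, and deduce that $ID_1$ is 1-consistent. The proof assigns a decreasing sequence of ordinals directly to the queries made by the process. It uses no infinitary derivations and no cut elimination, and it takes place in $\mathrm{RCA}_0$ together with the well-foundedness of the Bachmann–Howard ordinal. The process is Towsner's with one clause repaired. An example shows that the repair is needed.

## 1. Introduction

Fix a finite language of arithmetic with primitive recursive symbols, and a quantifier-free formula $B(y,x,X)$ in which $X$ occurs positively. Put $A(x,X):=\forall y\,B(y,x,X)$. The theory $ID_1$ extends Peano arithmetic by a predicate $I$, induction for all formulas, and the axioms

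$$\forall x\,(A(x,I)\to x\in I),\qquad \forall x\,(A(x,\varphi)\to\varphi(x))\to\forall x\,(x\in I\to\varphi(x)).$$

The converse of the first axiom follows from these. This is the setting of Towsner [14]. The appendix reduces arbitrary positive arithmetical operators to it.

**Previous results.** The proof-theoretic ordinal of $ID_1$ is the Bachmann–Howard ordinal $\mathrm{BH}$ [6, 10]. The standard streamlined proof uses Buchholz's operator-controlled derivations [5]; see [7]. It embeds $ID_1$ in an infinitary calculus, eliminates cuts and collapses derivations. To carry it out in a weak metatheory one must also code the infinite derivations.

Hilbert's substitution method instead corrects a finite assignment of values to Skolem terms until the axioms used in a given proof become true. The sequence of corrections is the *$H$-process*. Ackermann [1] proved that it terminates for Peano arithmetic. There are three treatments of $ID_1$.

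- Arai [2] proved termination by an Ackermann-style argument, for a process that uses ordinal notations as values. See [3] for an exposition of the ideas and [4] for optimal bounds.
- Mints [8, 9] proved termination of a non-deterministic process.
- Towsner [14] formulated a deterministic process without ordinals. He analysed it by several stages of cut elimination in an infinitary calculus of substitutions.

Towsner's main theorem is the 1-consistency of $ID_1$, in $\mathrm{RCA}_0+\mathrm{WO}(\alpha)$ for a notation system $\alpha$ that he does not compute.

**Theorem.** *$\mathrm{RCA}_0+\mathrm{WO}(\mathrm{BH})$ proves the following.*

1. *For every finite list of critical formulas, the $H$-process of §2 halts in a state that makes them all true.*
2. *If $ID_1\vdash\exists x\,\theta(x)$, where $\theta$ is quantifier-free and does not contain $I$, then $\theta(n)$ holds for some $n$.*

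**What is new.** The main contribution is the proof in §§3–4. Record the queries that the process makes to its current state. After a correction, the process repeats an earlier computation until some query that was answered "no value" receives a value. With suitable ordinal labels on the elements of $I$, this remains true when the correction adds an element to $I$ (Lemma 4). One elementary estimate (Lemma 2) then handles both the predicative and the impredicative ranks, and gives the optimal ordinal.

That estimate is a variant of Towsner's ordinal bound for finite injury [13]. Removing ranks one at a time goes back to Ackermann [1] and Tait [12]. The labels $\psi(\delta+\omega^\alpha)$ are modelled on Buchholz's collapsing theorem [5]. The only results we use without proof are Herbrand's theorem and the basic properties of the notation system.

Our process differs from that of [14] in the clause for closure axioms. Some change is unavoidable, because §6 gives an infinite run of the process as printed. All references to [14] are to its arXiv version.

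## 2. The $H$-process

### Critical formulas

Close the language under adding a Skolem function $\varepsilon_F(\vec z)$ for each quantifier-free formula $F(x,\vec z)$. Write $c(x)$ for the Skolem function that chooses $y$ in $\neg B(y,x,I)$.

The *critical formulas* are the closed instances of the following schemes. Here $F$ and $\varphi$ are quantifier-free, and parameters are suppressed.

- **(Eps)** $F(t)\to F(\varepsilon_F)$.
- **(Pred)** $t\ne0\to F(\varepsilon_F)$, where $F(x)$ is $t=x+1$.
- **(Ind)** $\varphi(0)\wedge\neg\varphi(t)\to F(\varepsilon_F)$, where $F(x)$ is $\varphi(x)\wedge\neg\varphi(x+1)$.
- **(Def)** $B(c(t),t,I)\to t\in I$.
- **(Cl)** $t\in I\wedge\neg\varphi(t)\to F(\varepsilon_F)$, where $F(x)$ is $B(d(x),x,\varphi)\wedge\neg\varphi(x)$ and $d(x)$ is the Skolem function that chooses $y$ in $\neg B(y,x,\varphi)$.

The closure axiom of [14] is, up to propositional equivalence, the case of (Cl) in which $t$ is the Skolem term for $x\in I\wedge\neg\varphi(x)$.

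Fix a list of $N$ critical formulas. Consider $c$ and the finitely many Skolem symbols used to form the list, including those nested in subscripts. Give them *ranks* in $\{1,\dots,R\}$ so that:

- $\varepsilon_F$ has greater rank than every Skolem symbol in $F$;
- $c$ is the only symbol of its rank, which we call $q$;
- every other $\varepsilon_F$ with $I$ in $F$ has rank greater than $q$.

For example, list first the symbols that do not involve $I$, then $c$, then the rest, ordering each group by nesting depth. This is the ordering in [14], where $q$ is called $\Omega$.

### States and instructions

A *state* consists of:

- a finite partial assignment $S$ of numbers to *canonical terms* $\varepsilon_F(\vec n)$, whose restriction to the terms $c(n)$ is called the *table*;
- a finite sequence $P$ of distinct numbers, the *stack*;
- a *saved table* $V(n)$ for each $n\in P$.

Write $P_{<n}$ for the part of $P$ before $n$. A state interprets $I$ by $P$ and the Skolem functions by $S$, with default value $0$. So each closed term $t$ has a value $|t|$, and each quantifier-free sentence has a truth value.

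A state is *correct* if:

- $F(v,\vec n)$ is true whenever $S(\varepsilon_F(\vec n))=v$;
- $\neg B(v,m,P_{<n})$ holds whenever $V(n)$ gives $c(m)$ the value $v$.

There are two kinds of instruction.

- **push$(n)$** has rank $q$. Delete all values of rank $>q$, save the table as $V(n)$, empty the table, and append $n$ to $P$.
- **set$(e,v)$** has the rank $r$ of the canonical term $e$. Delete all values of rank $>r$. If $r<q$, also empty the stack. If $e=c(n)$ with $n\in P$, replace the table by $V(n)$ and the stack by $P_{<n}$; such an instruction is called a *pop*. Finally, in all cases, give $e$ the value $v$.

A saved table is discarded when its entry leaves the stack.

### The process

Each false critical formula *proposes* an instruction. Let $e$ be its term $\varepsilon_F$, with the parameters evaluated.

- (Eps) proposes set$(e,|t|)$.
- (Pred) proposes set$(e,|t|-1)$.
- (Ind) proposes set$(e,v)$ for the least $v<|t|$ with $F(v)$ true.
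- (Def) proposes push$(|t|)$.
- (Cl) starts with $n=|t|$, so that $n\in P$ and $\varphi(n)$ is false, and searches as follows.
  1. Put $v=|d(n)|$. If $B(v,n,\varphi)$ is true, propose set$(e,n)$.
  2. Otherwise consider the finitely many atoms $m\in X$ in $B(v,n,X)$, with terms evaluated. If some such $m$ lies in $P_{<n}$ and falsifies $\varphi$, replace $n$ by the least such $m$ and return to 1.
  3. If there is no such $m$, propose set$(c(n),v)$.

The search ends because $n$ moves down the stack.

The *$H$-process* starts in the empty state. It halts if all $N$ formulas are true. Otherwise it executes the first proposal of least rank, and repeats.

**Lemma 1.** *Suppose an instruction is proposed in a correct state.*

(a) *If it is* push$(n)$, *then $n\notin P$ and $c(n)$ is unassigned. If it is* set$(e,v)$ *and is not a pop, then $e$ is unassigned.*

(b) *Executing it gives a correct state.*

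*Proof.* If (Def) proposes push$(n)$, then $n\notin P$ and $B(c(n),n,I)$ is true. By correctness, $c(n)$ is unassigned.

Consider a proposal set$(e,v)$ that does not come from clause 3 of (Cl). Then $F(v)$ is true and $F(e)$ is false, so $e$ is unassigned. If the proposal is a pop, with $e=c(n)$, then $F(v)$ says $\neg B(v,n,P)$. Positivity gives $\neg B(v,n,P_{<n})$.

Clause 3 proposes a pop. In that case $B(v,n,\varphi)$ is false, and every atom $m\in X$ of $B(v,n,X)$ that holds for $P_{<n}$ also holds for $\varphi$. Positivity again gives $\neg B(v,n,P_{<n})$. This proves (a).

For (b), the truth of $F(v,\vec n)$ depends only on values of rank below that of $\varepsilon_F$ and, if $\varepsilon_F$ has rank $\ge q$, on the stack. A set that is not a pop changes none of these data for the new value or the surviving values. A push saves a table that is correct for the old stack and keeps only values of rank $<q$. A pop restores a table that is correct for the new stack $P_{<n}$, and adds a value that we have just shown to be correct for it. ∎

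## 3. Logs and clocks

### Ordinal notations

We use the standard primitive recursive notations for the Bachmann–Howard ordinal [10, 11]. They are built in Cantor normal form from $0$, $\Omega$, $+$, $a\mapsto\omega^a$ and $\psi$.

Let $K(a)$ be the set of all $b$ such that $\psi b$ is a subterm of $a$, at any depth. Call $a$ *collapsible* if $K(a)<a$, meaning that every member of $K(a)$ is below $a$. Besides elementary ordinal arithmetic, we need these facts.

- $\psi a$ is a notation exactly when $a$ is a collapsible notation.
- $\Omega$ and all $\psi a$ are fixed points of $a\mapsto\omega^a$, and $\psi a<\Omega$.
- For collapsible $a,b$ we have $\psi a<\psi b$ if and only if $a<b$.
- Forming $a+b$, $\omega^a$, $\omega\cdot a$ or $\Omega\cdot a$ creates no new $\psi$-subterms.

$\mathrm{WO}(\mathrm{BH})$ says that there is no infinite descending sequence of notations below $\Omega$.

### Logs

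For the analysis only, attach *labels* to the stack entries. These are notations below $\Omega$ that increase strictly along the stack.

A *test* is the computation that finds the next instruction or decides to halt. It reads the state through two kinds of *query*.

- A canonical term $e$ is answered by $S(e)$, or by "?" if $e$ is unassigned.
- An atom $n\in I$ is answered by the label of $n$, or by "?" if $n\notin P$.

The test compares stack positions by comparing labels, so its result does not depend on the choice of labels. We require a test that returns set$(e,v)$ to finish by querying $e$. If it returns push$(n)$ or set$(c(n),v)$, it finishes by querying both $c(n)$ and $n\in I$.

The *log* of a computation is the finite or infinite word whose letters are its (query, answer) pairs. Tests are deterministic, so the word alone shows where each test ends and what it returns.

A word $W$ **revises** a word $u$ if, for some word $h$ and query $e$,

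$$u\text{ begins with }h\,(e,?)\qquad\text{and}\qquad W\text{ begins with }h\,(e,v),\quad v\neq{?}.$$

### Clocks

A **clock** on a prefix-closed set of finite words is a map $o$ into the nonzero notations that decreases strictly whenever a word is extended. A clock *for* a class of logs is a clock on their finite prefixes. It is *plain* if every $\psi$-subterm of $o(w)$ is a subterm of a label in $w$.

Given a clock $o$, define

$$\sigma(w)=\sum_h\omega^{o(h)},\qquad \kappa(w)=\sigma(w)+\omega^{o(w)}\cdot2 .$$

The sum ranges, in order of increasing length, over the prefixes $h$ of $w$ whose next letter in $w$ has answer "?". Writing $\ell$ for length, also define

$$\kappa(u,w)=\begin{cases}\sigma(u)+(\ell(u)-\ell(w))&\text{if $w$ is a prefix of $u$,}\\ \kappa(w)&\text{otherwise.}\end{cases}$$

**Lemma 2.**

(a) *$\kappa$ is a clock, and $\kappa(w)>\sigma(w)+\omega$.*

(b) *Suppose $W$ revises $u$. As $w$ runs through the prefixes of $W$ on which $o$ is defined, $\kappa(u,w)$ is nonzero, strictly decreasing, and less than $\sigma(u)+\omega$.*

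*Proof.* (a) Extending $w$ by one letter to $w'$ replaces $\omega^{o(w)}\cdot 2$ by at most $\omega^{o(w)}+\omega^{o(w')}\cdot2$, which is smaller. The inequality holds because $o(w)\geq 1$.

(b) Let $h,e,v$ witness the revision. Up to $w=h$, the values count down above $\sigma(u)$ and below $\sigma(u)+\omega$. At $w=h\,(e,v)$ the value is

$$\sigma(h)+\omega^{o(w)}\cdot2<\sigma(h)+\omega^{o(h)}\le\sigma(u).$$

From then on, (a) applies. ∎

### Runs and chains

An *$r$-run*, for $0\le r\le R$, starts in any correct labelled state with no values of rank $>r$, and with empty stack if $r<q$. It follows the process until a test decides to halt or returns an instruction of rank $\le r$. That instruction is not executed as part of the run. Pushes are executed only when $r<q$, and Step 3 below says how to label them.

Thus an $R$-run is a single test, and the $0$-run is the whole $H$-process.

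A *chain of $r$-runs* is a concatenation $W_0W_1\cdots$ of logs of $r$-runs in which each $W_{i+1}$ revises $W_i$. It may be infinite, or end with an infinite log.

**Lemma 3.** *A clock for $r$-runs yields a clock for chains of $r$-runs. If the first is plain, or has all its values below $\Omega$, the same holds for the second.*

*Proof.* A log shows where an $r$-run ends. Hence a nonempty prefix of a chain has a unique form $W_0\cdots W_{k-1}w$, with $w$ a nonempty prefix of the next log. Give it the value $\kappa(w)$ if $k=0$, and $\kappa(W_{k-1},w)$ if $k>0$. Give the empty word the value $\kappa(\varnothing)$.

By Lemma 2, the values decrease within each $W_k$. At the end of $W_k$ the value is $\kappa(W_k)$, since a revision of a word is not a prefix of it. This value exceeds $\sigma(W_k)+\omega$, and hence exceeds every value within $W_{k+1}$.

The last assertion holds because we used only sums and powers of $\omega$. ∎

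## 4. Termination

We construct clocks for $r$-runs, going from $r=R$ down to $r=0$.

### Step 1. A plain clock for single tests

Divide a test into rounds and give each round a weight. For the $j$-th critical formula put $b_j=\Omega\cdot(2N+2-2j)$.

| Round | Weight |
|---|---|
| Evaluate formula $j$, its term $t$ and its parameters | $b_j+\Omega$ |
| For (Ind), try the candidate $v$ | $b_j+(\lvert t\rvert-v)$ |
| For (Cl), make one pass through clauses 1–3, at an entry $n$ with label $\xi$ | $b_j+\xi$ |
| Make the final queries of the test | $0$ |

The weights decrease strictly, and each is determined by earlier answers. The number of queries in a round has a bound $D$ that depends only on the list.

Put $o(\varnothing)=\Omega\cdot(2N+2)$. If the last letter of $w$ is the $i$-th query in a round of weight $\gamma$, put $o(w)=\omega\cdot\gamma+(D+1-i)$. This is a plain clock for $R$-runs.

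### Step 2. Ranks above $q$

Let $r>q$. An $(r-1)$-run is a sequence of $r$-runs separated by instructions set$(e,v)$ of rank $r$.

By Lemma 1, the starting states of two consecutive $r$-runs differ only in that $e$ has acquired a value. The earlier run queried $e$. The two runs agree until the first query of $e$, which receives "?" in the earlier run and $v$ in the later one. So the log of an $(r-1)$-run is a chain of $r$-runs.

Repeated use of Lemma 3 gives a plain clock for $q$-runs. One more use gives a **plain clock $\alpha$ for chains of $q$-runs**. Put

$$\Delta=\omega^{\alpha(\varnothing)+1}.$$

By plainness, $K(\Delta)$ is empty.

### Step 3. Calls and their labels

We view a $(q-1)$-run as a recursive program. The whole run is the outermost *call*. Each push$(n)$ starts a new call, which lasts until $n$ leaves the stack or the run ends. Every call starts with no values of rank $\ge q$, and the values of rank $<q$ never change.

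The *base* of a call is its initial stack. Its *own* tests are those made when the stack equals its base. Its remaining tests belong to its *children*, the calls started by its own pushes. The log of a call includes the logs of its children.

*The own part of the log of a call is a chain of $q$-runs.* Indeed, between two consecutive own $q$-runs, one of two things happens.

- An instruction set$(c(n),v)$ that is not a pop is executed.
- An instruction push$(n)$ starts a child, which is later ended by a pop set$(c(n),v)$. This restores the base and the table.

In either case, Lemma 1 shows that the two starting states differ only in that $c(n)$ has acquired a value. The earlier run queried $c(n)$. As in Step 2, the later log revises the earlier one.

For a prefix $w$ of the log of a call, write $\alpha(w)$ for the value of $\alpha$ on the own part of $w$. This depends only on the word $w$: a child started by push$(n)$ extends to the next set$(c(n),v)$, or else to the end of $w$.

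We now assign an *index* to each call and a label to each pushed entry, by recursion on time. The outermost call has index $0$.

> If a call with index $\delta$ and log $u$ so far starts a child by push$(n)$, the child has index $\delta+\omega^{\alpha(u)}$, and $n$ has label $\psi(\delta+\omega^{\alpha(u)})$.

We check that this gives increasing labels. Let $0=\delta_0<\dots<\delta_j$ be the indices of the calls in progress. Assume inductively that $K(\delta_i)\subseteq\{\delta_1,\dots,\delta_{i-1}\}$ for each $i$. The own part of $u$ contains no labels other than $\psi\delta_1,\dots,\psi\delta_j$. Since $\alpha$ is plain, the new index $\delta_{j+1}>\delta_j$ satisfies $K(\delta_{j+1})\subseteq\{\delta_1,\dots,\delta_j\}$. So $\delta_{j+1}$ is collapsible, and the new label exceeds all labels on the stack.

All indices are below $\Delta$. Hence, for every prefix $w$ of the log of a call,

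$$K(\alpha(w))<\Delta. \tag{1}$$

### Step 4. A child revises its parent

**Lemma 4.** *If a call with log $u$ so far starts a child by* push$(n)$, *then the log of the child revises $u$.*

*Proof.* Let the parent $C$ have base $P$ and index $\delta$. The child $C'$ has base $Pn$ and index $\delta+\omega^{\alpha(u)}$.

The last test in $u$ queried $n\in I$. Let $h$ be the part of $u$ before the first such query. That query received "?", because $n\notin P$ and $n$ cannot be pushed without being queried.

We compare $C$ and $C'$, each from its own start, and claim that $C'$ also produces $h$. More precisely, at corresponding moments along $h$:

- their stacks are $PQ$ and $PnQ$, for the same $Q$;
- their assignments $S$ are equal;
- the entries of $Q$ have the same saved tables, indices and labels.

This holds at the start, with $Q$ empty. While it holds, every query other than $n\in I$ receives the same answer on both sides, so the same instructions are returned. None of them is push$(n)$ or set$(c(n),v)$, since those require the query $n\in I$. None ends $C$, so every pop is at an entry of $Q$.

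It remains to check that a push produces the same index on both sides. If $Q$ is nonempty, the new index is computed from the same index and the same log. If $Q$ is empty, the push follows a proper prefix $u'$ of $u$. Since $u$ ends with an own query, $\alpha(u')>\alpha(u)$. Therefore

$$(\delta+\omega^{\alpha(u)})+\omega^{\alpha(u')}=\delta+\omega^{\alpha(u')}.$$

This proves the claim. After $h$, the child queries $n\in I$ and receives a label. ∎

### Step 5. A clock for calls

Define $o$ on all prefixes of logs of calls, by recursion on length. In this step, $\sigma$ and $\kappa$ are computed from this same $o$.

If $w$ is empty or ends with an own query, put

$$o(w)=\Omega\cdot\alpha(w)+\Omega .$$

Otherwise $w=uw'$, where $w'$ is a nonempty prefix of the log of the child started after $u$. Both $u$ and $w'$ are prefixes of logs of calls, and both are shorter than $w$. Put

$$o(w)=\Omega\cdot\alpha(w)+\psi\bigl(\Delta+\kappa(u,w')\bigr).$$

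The value depends only on the word $w$.

**Lemma 5.** *The map $o$ is a clock, and*

$$K(o(w))<\Delta+\sigma(w)+\omega. \tag{2}$$

*Moreover, $\Delta+\kappa(w)$ and $\Delta+\sigma(w)+k$ are collapsible for every finite $k$.*

*Proof.* We prove all the assertions together by induction on the length of $w$. In particular, Lemma 2 is available for shorter words.

*The value $o(w)$ is a notation.* In the second case of the definition, $\Delta+\kappa(u,w')$ is collapsible by the induction hypothesis for $u$ or for $w'$.

*The values decrease.* Let $w^-$ be $w$ without its last letter. There are three cases.

- The last letter is an own query. Then $\alpha(w)<\alpha(w^-)$, so $o(w)\le\Omega\cdot\alpha(w^-)<o(w^-)$.
- It is the first letter of a child. Then $\alpha$ is unchanged, and the final summand drops from $\Omega$ to a value of $\psi$.
- It is a later letter of a child. Then $\alpha$ is unchanged, and $\kappa(u,w')$ decreases by Lemmas 4 and 2(b). So the value of $\psi$ decreases.

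*Inequality (2) holds.* By (1), only the $\psi$-summand needs attention. By Lemmas 4 and 2(b), its argument satisfies

$$\Delta+\kappa(u,w')<\Delta+\sigma(u)+\omega\le\Delta+\sigma(w)+\omega .$$

This argument is collapsible, so the $\psi$-arguments inside it are smaller still.

*The stated sums are collapsible.* Let $a$ be $\Delta+\kappa(w)$ or $\Delta+\sigma(w)+k$, and let $b\in K(a)$. Then $b\in K(o(h))$ for a prefix $h$ of $w$ that contributes a summand $\omega^{o(h)}$ to $a$. By (2) for $h$,

$$b<\Delta+\sigma(h)+\omega\le\Delta+\sigma(h)+\omega^{o(h)}\le a .\qquad∎$$

Every $(q-1)$-run is a call. By Lemmas 5 and 2(a),

$$w\mapsto\psi(\Delta+\kappa(w))$$

is a clock for $(q-1)$-runs with all its values below $\Omega$.

### Step 6. Ranks below $q$

Let $1\le r<q$. An instruction of rank $r$ empties the stack, and new labels are determined by the log. So the argument of Step 2 applies unchanged: the log of an $(r-1)$-run is a chain of $r$-runs. Repeated use of Lemma 3 gives a clock with values below $\Omega$ for the $0$-run, which is the whole $H$-process.

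Every test that returns an instruction adds at least one letter to the log. If the process never halted, this clock would give an infinite descending sequence below $\Omega$. This proves part 1 of the Theorem. ∎

## 5. 1-consistency and the metatheory

Suppose $ID_1\vdash\exists x\,\theta(x)$ as in part 2. The universal closures of (Eps) imply $\exists x\,F(x)\leftrightarrow F(\varepsilon_F)$, so they make every formula equivalent to a quantifier-free one. Hence all axioms of $ID_1$ follow in predicate logic from the universal closures of the five schemes and the universal axioms for the arithmetic symbols. So does $\theta(\varepsilon_\theta)$.

By Herbrand's theorem, $\theta(\varepsilon_\theta)$ is a propositional consequence of finitely many critical formulas and closed instances of the arithmetic and equality axioms. The arithmetic and equality axioms hold in every state. Part 1 gives a state in which the critical formulas hold too. In that state $\theta(\varepsilon_\theta)$ is true, so $\theta(n)$ holds for $n=|\varepsilon_\theta|$. ∎

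We check that the stated metatheory suffices. States, finite logs and notations are finite objects, and every assertion about an infinite log concerns only its finite prefixes. Each clock is computed from a word by recursion on rank and on subsequences of that word. The clocks are therefore primitive recursive, uniformly in the list of critical formulas.

All the inductions are on $\Pi^0_1$ statements about finite computations. These inductions and Herbrand's theorem are available in $\mathrm{RCA}_0$. The principle $\mathrm{WO}(\mathrm{BH})$ is used once, in Step 6, for a primitive recursive sequence.

## 6. Why the closure clause had to change

This section is not used in the proof. In [14], a false closure axiom selects the *first* entry $n$ of the whole stack that falsifies $\varphi$. It then proposes set$(e,n)$ if $B(d(n),n,\varphi)$ is true, and set$(c(n),|d(n)|)$ otherwise. We show that with this rule the process can run forever.

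Take

$$B(y,x,X):\quad y=0\ \vee\ x\ge2\ \vee\ (x=0\wedge y+1\in X),$$

$$\varphi(x):\quad x=0\ \vee\ (x\ge2\wedge x+1\in I).$$

Let $d$ and $F$ be as in (Cl), and let $G(x)$ be $x\in I\wedge\neg\varphi(x)$. Put $g=\varepsilon_G$ and $p=\varepsilon_F$. In the ranking of [14], $c$ is lowest, $d$ and $g$ have equal rank, and $p$ is highest. Use these seven formulas, in this order:

- (Def) for $t=2$, for $t=0$, and for $t=c(0)+1$;
- (Eps) $\neg B(1,1,\varphi)\to\neg B(d(1),1,\varphi)$;
- (Eps) $G(1)\to G(g)$;
- (Cl) $G(g)\to F(p)$;
- (Eps) $\neg B(p,0,I)\to\neg B(c(0),0,I)$.

The first instruction is push$(2)$. Now suppose that $S$ is empty and $P=(2,3,\dots,k)$, with $k\ge2$. The process continues as follows.

1. The second and third formulas cause push$(0)$ and push$(1)$.
2. The fourth and fifth cause set$(d(1),1)$ and set$(g,1)$.
3. The closure axiom is now false. The first entry of $(2,\dots,k,0,1)$ that falsifies $\varphi$ is $k$, and $B(d(k),k,\varphi)$ is true. This causes set$(p,k)$.
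4. Since $k+1\notin P$, the last formula is now false. It causes the pop set$(c(0),k)$, which returns the stack to $(2,\dots,k)$.
5. The first two formulas are true, and the third causes push$(k+1)$.

Now $S$ is empty and $P=(2,\dots,k+1)$, so the cycle repeats forever. Every value assigned is a least witness, so the run also meets the minimality condition in the definition of correctness in [14].

The downward search in §2 avoids this. It starts from the counterexample that the critical formula itself supplies, and its labels decrease. This is what gives the clock in Step 1.

## Appendix. Arbitrary positive operators

The restriction to operators $\forall y\,B$ is quoted in [14] as known. For completeness we give a reduction by the familiar method of proof-search trees.

Let $A(x,X)$ be any positive arithmetical formula in negation normal form. Consider the atoms $n\in X$ and the numerical instances of subformulas of $A$, with closed terms evaluated. Apart from arithmetic literals, regard each such formula $E$ as a conjunction or disjunction of components $E_0,E_1,\dots$, allowing repetitions. Regard $n\in X$ as a conjunction whose components are all $A(n,X)$. Enumerate the pairs $(E,z)$ so that each occurs infinitely often.

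A *node* is a pair $(k,\Gamma)$, where $\Gamma$ is a finite set of these formulas. Its $y$-th successor is $(k+1,\Gamma')$, defined as follows. If the $k$-th pair is $(E,z)$ and $E\in\Gamma$, add $E_y$ to $\Gamma$ when $E$ is a conjunction, and add $E_z$ when $E$ is a disjunction. In all other cases put $\Gamma'=\Gamma$.

Define $J$ inductively: a node is in $J$ if it contains a true arithmetic literal or all its successors are in $J$. With two further primitive recursive symbols, this operator has the form $\forall y\,B$. Call $E$ *secured* if every node containing $E$ is in $J$. Interpret $n\in I$ as "the atom $n\in X$ is secured".

True literals are secured. If all components of a conjunction $E$ are secured, or one component $E_z$ of a disjunction $E$ is secured, then $E$ is secured. This follows by induction on the distance from $k$ to the next occurrence of $(E,z)$. By induction on the subformulas of $A$, every instance that is true under the interpretation is therefore secured. Hence $A(n,I)\to n\in I$.

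Conversely, suppose $\forall x\,(A(x,\varphi)\to\varphi(x))$, and read $X$ as $\varphi$. Truth of our formulas is then definable, since $A$ has finitely many subformulas. If every successor of a node contains a true formula, so does the node. By the closure axiom for $J$, every node in $J$ contains a true formula. Applied to $(0,\{n\in X\})$, this gives $n\in I\to\varphi(n)$.

The interpretation fixes arithmetical formulas and translates proofs primitive recursively. So part 2 of the Theorem holds for every positive arithmetical operator.

## References

1. W. Ackermann, Zur Widerspruchsfreiheit der Zahlentheorie, *Math. Ann.* 117 (1940), 162–194.
2. T. Arai, Epsilon substitution method for $ID_1(\Pi^0_1\vee\Sigma^0_1)$, *Ann. Pure Appl. Logic* 121 (2003), 163–208.
3. T. Arai, Ideas in the epsilon substitution method for $\Pi^0_1$-FIX, *Ann. Pure Appl. Logic* 136 (2005), 3–21.
4. T. Arai, Exact bounds on epsilon processes, *Arch. Math. Logic* 50 (2011); arXiv:1005.2003.
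5. W. Buchholz, A simplified version of local predicativity, in *Proof Theory* (P. Aczel, H. Simmons and S. Wainer, eds.), Cambridge University Press, 1992.
6. W. Buchholz, S. Feferman, W. Pohlers and W. Sieg, *Iterated Inductive Definitions and Subsystems of Analysis*, Lecture Notes in Mathematics 897, Springer, 1981.
7. A. Freund, Impredicativity and trees with gap condition: a second course on ordinal analysis, arXiv:2204.09321.
8. G. Mints, Non-deterministic epsilon substitution method for PA and $ID_1$, in *Gentzen's Centenary*, Springer, 2015.
9. G. Mints, Non-deterministic epsilon substitution for $ID_1$: effective proof, in *Logic, Construction, Computation*, Ontos, 2012.
10. W. Pohlers, *Proof Theory: The First Step into Impredicativity*, Springer, 2009.
11. M. Rathjen, The realm of ordinal analysis, in *Sets and Proofs*, Cambridge University Press, 1999.
12. W. W. Tait, The substitution method, *J. Symbolic Logic* 30 (1965), 175–192.
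13. H. Towsner, Priority arguments and epsilon substitutions, arXiv:0812.3434.
14. H. Towsner, Epsilon substitution for $ID_1$ via cut-elimination, arXiv:1509.00390. Journal version: *Arch. Math. Logic* 57 (2018).
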